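\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\nbar}{\overline{\mathfrak{n}}}
\newcommand{\pbar}{\overline{\mathfrak{p}}}
\newcommand{\Nbar}{\overline{N}}
\newcommand{\Pbar}{\overline{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bBbar}{\overline{\mathbf{B}}}
\newcommand{\bNbar}{\overline{\mathbf{N}}}
\newcommand{\bPbar}{\overline{\mathbf{P}}}
\newcommand{\bQbar}{\overline{\mathbf{Q}}}
\newcommand{\env}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
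\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\mathrm{la}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Cla}{\mathcal{C}^{\mathrm{la}}}
\newcommand{\Csm}{\mathcal{C}^{\mathrm{sm}}}
\newcommand{\Cpol}{\mathcal{C}^{\mathrm{pol}}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\smInd}{sm-Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\IndP}{\Ind_{\Pbar}^{G}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
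\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{mainA}{Theorem~\ref{resolution}}
\newtheorem*{mainB}{Theorem~\ref{socle}}
\newtheorem*{mainC}{Theorem~\ref{criterion}}

\begin{document}

\title{BGG resolutions and irreducibility for locally analytic parabolic induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Let $\bG$ be a connected reductive group over a finite extension of $\Q_p$, and let $U$ be any admissible locally analytic representation of a Levi subgroup which has an infinitesimal character. We construct a finite resolution, by parabolically induced representations, of Emerton's subrepresentation $I(U)$ of the parabolic induction of $U$. This extends the locally analytic BGG resolutions of Jones and of Orlik and Strauch. We prove an irreducibility theorem for $I(U)$, and deduce a necessary and sufficient condition for the whole induced representation to be irreducible. The results hold for every $p$. In particular they remove the restrictions on $p$ from the irreducibility theorem of Orlik and Strauch.

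\section{Introduction} \label{sintro}

Parabolic induction is the main source of admissible locally analytic representations of a $p$-adic reductive group $G$. When the inducing representation is finite-dimensional, the induced representation is governed by a generalised Verma module. A basic instance is the theorem of Jones \cite{Jones}. For a quasi-split group and a dominant algebraic weight $\lambda$, he turns the BGG resolution into a resolution of the locally algebraic vectors in the principal series of weight $\lambda$ by the principal series of weights $w \cdot \lambda$. He does this for subgroups with an Iwahori factorisation and for $G$ itself. See also \cite{Urban}.

Orlik and Strauch \cite{OS2, OS3} obtain such resolutions from an exact functor $\mathcal{F}_P^G$ on category $\mathcal{O}$, which has since been extended to a larger category \cite{AgS} and to non-split groups \cite[Appendix]{AH}. Their main theorem says when $\mathcal{F}_P^G$ produces an irreducible representation. It assumes that $p > 2$ if the root system has a component of type $B$, $C$ or $F_4$, and that $p > 3$ if it has one of type $G_2$. The same assumption is made in \cite{AH}. Ardakov and Schmidt \cite{ArS} remove it for the simple modules attached to certain smooth Schubert varieties. In all of this work the Lie algebra of the Levi subgroup acts locally finitely on the inducing representation. This leaves out, for example, the representations of $GL_2(\Q_p)$ given by the $p$-adic local Langlands correspondence.

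In this paper we allow any reductive group, any parabolic subgroup $\Pbar = M \Nbar$, any prime $p$, and any admissible locally analytic representation $U$ of $M$ with an infinitesimal character $\lambda$. Let $N$ be the unipotent radical opposite to $\Nbar$. Following Emerton \cite{EmJ}, let $I(U)$ be the closed subrepresentation of the locally analytic induction $\IndP(U)$ generated by the locally constant, compactly supported functions $N \to U$.

\begin{mainA}
Put $d = \dim \bN$. There is an exact sequence of $G$-representations
\[
0 \to I(U) \to \IndP(U) \to \IndP(E^1) \to \cdots \to \IndP(E^{d+1}) \to 0,
\]
where the $E^i$ are locally analytic representations of $\Pbar$ which are admissible over $M$. It stays exact when we pass to functions supported in any given open subset of $\Pbar \backslash G$. If $\lambda$ is dominant regular and $U$ is killed by $\Ann \sL_{\m}(\lambda)$, then we can take
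\[
E^i = \bigoplus_{w \in W_{\lambda}^{(i)}} T_{\lambda}^{w \cdot \lambda} U .
\]
\end{mainA}

Here $\sL_{\m}(\lambda)$ is the simple module of highest weight $\lambda$ for the Lie algebra $\m$ of $M$, and $T_{\lambda}^{\mu}$ is a translation functor for $M$. The set $W_{\lambda}^{(i)}$ consists of the minimal coset representatives of length $i$ in the integral Weyl group of $\lambda$. The condition on the annihilator is automatic if no root of $M$ is integral for $\lambda$. Jones's theorem is the case where $\Pbar$ is a Borel subgroup and $U$ is an algebraic character.

We next ask whether the representation being resolved is irreducible. Call a simple root $\alpha$ outside $M$ \textbf{integrable} for $U$ if $\mu(H_{\alpha}) \in \Z_{\geq 0}$ for some weight $\mu$ such that $\sL_{\m}(\mu)$ is killed by the annihilator of $U$ in $\env(\m)$. Say that $\Pbar$ is \textbf{maximal} for $U$ if, for every strictly larger parabolic subgroup defined over the base field, one of the additional simple roots of its Levi factor is not integrable. When $\m$ acts locally finitely this is the maximality condition of Orlik and Strauch.

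\begin{mainB}
Let $V_1$ be a non-zero closed subrepresentation of $\IndP(U)$. Then $V_1 \cap I(U) \neq 0$. If $\Pbar$ is maximal for $U$, then $V_1$ contains $I(U_1)$ for some non-zero closed subrepresentation $U_1$ of $U$. If moreover $U$ is irreducible, then $I(U)$ is irreducible.
\end{mainB}

The theorem of Orlik and Strauch for every $p$ is a special case (Corollary~\ref{OScor}). Another consequence is a complete irreducibility criterion for parabolic induction.

\begin{mainC}
Let $U$ be irreducible. There is a weight $\mu$ with $\Ann U = \Ann \sL_{\m}(\mu)$. For any such $\mu$, the representation $\IndP(U)$ is irreducible if and only if the $\g$-module $\env(\g) \otimes_{\env(\p)} \sL_{\m}(\mu)$ is simple. In particular it is irreducible if $(\lambda + \rho)(H_{\beta}) \notin \Z_{>0}$ for all roots $\beta$ of $\n$.
\end{mainC}

Here $\p = \m \oplus \n$. For finite-dimensional $U$ the sufficiency is due to Frommer \cite{Frommer} and to Orlik and Strauch \cite{OS1}. Over a finite extension of $\Q_p$, every absolutely irreducible admissible $U$ has an infinitesimal character \cite{DS}, so the criterion applies to all such $U$ after a finite extension of scalars.

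Two questions are left open. We give the terms of the resolution in terms of the Weyl group only under the hypothesis stated in Theorem~\ref{resolution}. We also do not classify the subrepresentations of $I(U)$ when $\Pbar$ is not maximal. In that case $I(U)$ can be reducible, as it is in Jones's situation.

\subsection{The structure of the paper}

In \S\ref{ssubspaces} we introduce polynomial functions with values in an admissible representation. In \S\ref{sliealg} we prove the results on enveloping algebras which we need. In \S\ref{smaps} we pass from exact sequences of polynomial functions to exact sequences of induced representations. The method there, expansion in weight vectors combined with closedness of images, is that of \cite{Jones}. We construct the resolutions in \S\ref{sBGG}.

The irreducibility results occupy \S\ref{scompleted} and \S\ref{sirred}. As in \cite{Frommer, OS1, OS2}, we use Banach completions of $\env(\g)$ and try to separate the contributions of different points of $\Pbar \backslash G$. In \cite{OS2, OS3} this rests on integrality properties of relations in highest weight modules. We argue differently in Proposition~\ref{separation}. If two points could not be separated, we could move one of them to the boundary of a big cell centred at the other, and there a purely algebraic identity (Proposition~\ref{boundary}) gives a contradiction. Finally, \S\ref{sOS} and \S\ref{sBanach} contain applications to the functors of Orlik and Strauch and to Banach representations.

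\subsection{Notation} \label{ssnotation}

Let $L/\Q_p$ be finite and let $K$ be a complete, discretely valued extension of $L$. Representations are locally $L$-analytic, on $K$-vector spaces of compact type, unless we say otherwise. Irreducible means topologically irreducible. Algebraic groups are written in bold, their groups of $L$-points in italics, and their Lie algebras, \emph{tensored with $K$}, in gothic letters.

Let $\bG$ be a connected reductive group over $L$ which splits over $K$. Let $\bP = \bM \bN$ and $\bPbar = \bM \bNbar$ be opposite proper parabolic subgroups over $L$. Fix a central cocharacter $\gamma$ of $\bM$, defined over $L$, with positive weights on $\n$, and put $z = d\gamma(1)$. The eigenspaces $\g_j$ of $\ad z$ satisfy $\m = \g_0$, $\n = \bigoplus_{j>0} \g_j$ and $\nbar = \bigoplus_{j<0} \g_j$. For $g \in \bG(K)$, a superscript $g$ denotes the image under $\Ad(g^{-1})$.

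Over $K$ choose a split maximal torus $\bT \subseteq \bM$ and a Borel subgroup $\bB$ with $\bT \subseteq \bB \subseteq \bP$, with opposite $\bBbar$. We write $\Phi$, $\Phi^+$, $\Delta$, $W$ for the roots, positive roots, simple roots and Weyl group, and add a subscript $M$ for those of $\bM$. For $\alpha \in \Phi$ let $H_{\alpha} \in \h = \Lie \bT$ be the coroot and $x_{\alpha}$ a root vector. Put $w \cdot \mu = w(\mu + \rho) - \rho$, where $2\rho$ is the sum of the positive roots. For $\mu \in \h^*$, the Verma module and simple module of highest weight $\mu$ are $\sM(\mu)$ and $\sL(\mu)$ for $\g$, and $\sM_{\m}(\mu)$ and $\sL_{\m}(\mu)$ for $\m$. We call $\mu$ \textbf{dominant regular} if $(\mu + \rho)(H_{\beta}) \notin \Z_{\leq 0}$ for all $\beta \in \Phi^+$, and similarly for $\m$.

Throughout, $U \neq 0$ is an admissible representation of $M$ with infinitesimal character $\lambda \in \h^*$. This means that the centre of $\env(\m)$ acts on $U$ as it does on $\sL_{\m}(\lambda)$. We put
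\[
J = \Ann_{\env(\m)} U, \qquad c = \lambda(z),
\]
so that $z - c \in J$.

Let $G_0$ be the maximal compact subgroup attached to a special vertex in the apartment of a maximal $L$-split torus of $\bM$. Then $G = \Pbar G_0$, and $G_0$ is the group of integral points of a smooth model of $\bG$ to which $\gamma$ extends \cite[\S\S3.3--3.5]{Tits}. The Lie algebra of this model gives an $\mathcal{O}_K$-Lie lattice $\Lambda \subseteq \g$ which is stable under $G_0$ and satisfies $\Lambda = \bigoplus_j (\Lambda \cap \g_j)$.

\section{Subspaces of $\IndP(E)$} \label{ssubspaces}

For a compact locally $L$-analytic group $H$, let $D(H) = \varprojlim D_r(H)$ be the distribution algebra with a Fr\'echet--Stein presentation. We regard the strong dual $E'$ of a representation $E$ as a \emph{right} module, by $(\delta u)(f) = \delta(uf)$. If $E$ is admissible then $E' = \varprojlim E'_r$, where $E'_r = E' \otimes_{D(H)} D_r(H)$ is a finitely generated Banach module in which $E'$ has dense image.

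Admissible representations form an abelian category which is stable under closed subrepresentations, and its morphisms have closed image \cite[\S6]{ST}. It is also stable under tensoring with finite-dimensional representations \cite[\S6.1]{EmM}. The following lemma is standard.

\begin{lemma} \label{admissible}
Let $H_1$ be a closed locally $L$-analytic subgroup of $H$ and $E$ an admissible representation of $H_1$. Then $\Ind_{H_1}^{H}(E)$ is admissible.
\end{lemma}

\begin{proof}
Each map $D(H_1) \to D_r(H)$ factors through some $D_s(H_1)$. Hence $\cM_r = E' \otimes_{D(H_1)} D_r(H)$ is finitely generated and $\cM = \varprojlim \cM_r$ is coadmissible. A continuous linear form on $\cM$ comes from some $\cM_r$, and a continuous bilinear form on $E' \times D(H)$ comes from some $E'_s \times D_r(H)$. So $\cM'$ is the space of continuous $D(H_1)$-balanced bilinear forms on $E' \times D(H)$.

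The continuous bilinear forms are the elements of $E \mathbin{\widehat{\otimes}} \Cla(H,K) = \Cla(H,E)$, by \cite[1.1.32, 2.1.28]{EmM}. As Dirac distributions span a dense subspace, the balanced ones are the elements of $\Ind_{H_1}^H(E)$. We get a continuous bijection $\cM' \to \Ind_{H_1}^H(E)$ between spaces of compact type, which is therefore an isomorphism.
\end{proof}

The inflation of $U$ to $\Pbar$ is admissible by \cite[Lemma~3.8]{ST}. Taking $H = G_0$, we see that $\IndP(U)$ is admissible.

\begin{definition}
Let $\mathfrak{a}$ be $\pbar$ or $\g$. A \textbf{graded $(\mathfrak{a}, M)$-module} is a sum $E = \bigoplus_{j \geq 0} E_j$ of admissible representations of $M$, with $z$ acting on $E_j$ by $c - j$, together with an action of $\mathfrak{a}$ extending that of $\m$. The map $\mathfrak{a} \otimes E \to E$ is required to be $M$-equivariant and continuous in each degree. Morphisms commute with both actions and are continuous in each degree. We call $E$ \textbf{bounded} if $E_j = 0$ for large $j$.
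\end{definition}

On a bounded graded $(\pbar, M)$-module $E$ the action of $\nbar$ is nilpotent, and exponentiating it makes $E$ a representation of $\Pbar$. An example is $U$, placed in degree $0$. We put
\[
\IndP(E) = \{ f \in \Cla(G,E) : f(bg) = b f(g) \text{ for all } b \in \Pbar,\ g \in G \},
\]
with $G$ acting by right translation. For a subspace $V$ and an open set $\Omega \subseteq \Pbar \backslash G$, let $V(\Omega)$ denote the elements of $V$ with compact support in $\Omega$. We regard $N$ as a dense open subset of $\Pbar \backslash G$, so that $\IndP(E)(N) = \Cla_{\mathrm{c}}(N,E)$. We write $\Csm$ for locally constant functions and $\one_{\Omega}$ for the indicator function of $\Omega$.

For $\nu \in \n$ let $\partial_{\nu}$ be the right-invariant vector field on $N$ with value $\nu$ at $e$. Given $\xi \in \g$ and $n \in N$, write $\Ad(n)\xi = \xi' + \xi''$ with $\xi' \in \pbar$ and $\xi'' \in \n$. Then
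\begin{equation} \label{action}
(\xi f)(n) = \xi' (f(n)) + (\partial_{\xi''} f)(n), \qquad (mf)(n) = m f(m^{-1} n m) \quad (m \in M).
\end{equation}
As $\xi'$ and $\xi''$ depend polynomially on $n$, these formulae make
\[
\Cpol(N,E) = K[\bN] \otimes_K E
\]
a graded $(\g,M)$-module for any graded $(\pbar,M)$-module $E$ (cf.\ \cite[\S2.5]{EmJ}). The first formula defines a $\g$-module $\Cpol(N,E)$ for any abstract $\pbar$-module $E$.

Let $E$ be bounded. By the Poincar\'e--Birkhoff--Witt theorem, the map $\tau(f) = (u \mapsto (uf)(e))$ induces an isomorphism
\[
\prod_j \Cpol(N,E)_j \cong \Hom_{\env(\pbar)}(\env(\g), E).
\]
The same formula defines the Taylor series $\tau(f)$ of any $f \in \IndP(E)$. We write $f_j \in \Cpol(N,E)_j$ for its components.

\begin{lemma} \label{taylor}
If $f \in \IndP(E)$, then $f \one_{\Omega} = \sum_j f_j \one_{\Omega}$ in $\IndP(E)$ for every sufficiently small compact open neighbourhood $\Omega$ of $e$ in $N$.
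\end{lemma}

\begin{proof}
Use exponential coordinates on $N$ given by a basis of eigenvectors of $\ad z$. Near $e$, the component of $f$ in $E_k$ is a power series converging on a polydisc, with coefficients in a Banach space which maps continuously to $E_k$. Collecting its monomials according to their degree gives the result.
\end{proof}

\begin{definition}
Let $Y \subseteq \Cpol(N,U)$ be the $\g$-submodule generated by the constant functions. Let $I(U)$ be the smallest closed $G$-stable subspace of $\IndP(U)$ containing $\Csm_{\mathrm{c}}(N,K) \otimes U$.
\end{definition}

\section{Lie algebra representations} \label{sliealg}

The results on enveloping algebras quoted here and in \S\ref{sBGG} are usually stated over $\C$. Each application involves only a finitely generated subfield of $K$, and the assertions are insensitive to extension of scalars, so they hold over $K$. The exception is Duflo's theorem \cite{Duflo} that every primitive ideal is the annihilator of a simple highest weight module, which we apply over an algebraic closure $\overline{K}$.

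For an $\m$-module $S$, the constants in $\Cpol(N,S)$ are killed by $\n$. We therefore have a map of $\g$-modules
\[
\sigma : \env(\g) \otimes_{\env(\p)} S = \env(\nbar) \otimes S \longrightarrow K[\bN] \otimes S = \Cpol(N,S).
\]
As representations of $\bM$, both $\env(\nbar)$ and $K[\bN]$ are isomorphic to $\Sym \nbar = \bigoplus_{j \geq 0} F_j$, where $F_j$ is the finite-dimensional eigenspace on which $z$ acts by $-j$. By \eqref{action}, $\sigma$ is given on $F_j \otimes S$ by an element
\[
\sigma_j \in (\End F_j \otimes \env(\m))^{\m}
\]
which does not depend on $S$. Since $\bM$ is connected, $\sigma_j$ acts on $F_j \otimes U$ as a continuous $M$-endomorphism. Its image $Y_j$ is therefore closed, and $Y$ and $\Cpol(N,U)/Y$ are graded $(\g,M)$-modules.

Every non-zero submodule of $\Cpol(N,S)$ meets the constants, because $\n$ acts locally nilpotently. So for $S = \sL_{\m}(\mu)$ the image of $\sigma$ is $\sL(\mu)$, and $\sigma$ is injective if and only if $\env(\g) \otimes_{\env(\p)} \sL_{\m}(\mu)$ is simple.

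\begin{lemma} \label{shapovalov}
\begin{enumerate}
\item Let $S \neq 0$ be an $\m$-module with infinitesimal character $\lambda$. Then $\sigma_j$ is injective on $F_j \otimes S$ if and only if it is surjective, if and only if it is invertible modulo $\Ann S$.
\item If every $\sigma_j$ is invertible modulo $J$, then no root is integrable for $U$.
\item If $(\lambda + \rho)(H_{\beta}) \notin \Z_{>0}$ for all roots $\beta$ of $\n$, then every $\sigma_j$ is invertible modulo $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Kostant's theorem, the adjoint representation on $\env(\m)/\Ann S$ has finite multiplicities \cite[Chapter~8]{Dixmier}. So the algebra $(\End F_j \otimes \env(\m)/\Ann S)^{\m}$ is finite-dimensional, and it acts faithfully on $F_j \otimes S$. If $\sigma_j$ is not invertible in it, the minimal polynomial provides $a \neq 0$ with $a \sigma_j = \sigma_j a = 0$. Then $\sigma_j$ is neither injective nor surjective. This proves part 1.

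In part 2, suppose that $J \sL_{\m}(\mu) = 0$. Then $\env(\g) \otimes_{\env(\p)} \sL_{\m}(\mu)$ is simple. Let $v$ be its highest weight vector. If $\mu(H_{\alpha}) = k \in \Z_{\geq 0}$ with $\alpha \in \Delta \setminus \Delta_M$, then $x_{-\alpha}^{k+1} v$ is a non-zero highest weight vector of smaller weight, which is impossible.

The hypothesis of part 3 depends only on $W_M \cdot \lambda$, so we may assume that it also holds for $\beta \in \Phi_M^+$. Then $\sM(\lambda)$ is simple \cite[4.8]{Humphreys}, so $\sigma$ is injective for $S = \sM_{\m}(\lambda)$. The ideal $\Ann \sM_{\m}(\lambda)$ is generated by its intersection with the centre \cite[8.4.3]{Dixmier}, and so lies in $J$. Now apply part 1.
\end{proof}

\begin{lemma} \label{primitive}
If $U$ is irreducible then $J = \Ann \sL_{\m}(\mu)$ for some $\mu \in W_M \cdot \lambda$.
\end{lemma}

\begin{proof}
A two-sided ideal $J_1$ of $\env(\m)$ is stable under $\Ad(M)$, so $J_1 U$ is zero or dense. Hence $J$ is prime. The radical of $J \otimes \overline{K}$ is an intersection of primitive ideals \cite[\S3.1]{Dixmier}. By Duflo's theorem these are among the annihilators of the $\sL_{\m}(\mu)$ with $\mu \in W_M \cdot \lambda$. Thus $J$ contains a finite product of ideals $\Ann \sL_{\m}(\mu) \supseteq J$, and being prime it equals one of them.
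\end{proof}

Fix $\alpha \in \Delta \setminus \Delta_M$. Let $\m^0$ be the centraliser of $H_{\alpha}$ in $\m$. Let $\m^+$ be spanned by the $x_{\delta}$ with $\delta \in \Phi_M$ and $\delta(H_{\alpha}) < 0$. These roots $\delta$ are positive, and $\m^0 \oplus \m^+$ is a standard parabolic subalgebra of $\m$.

\begin{lemma} \label{integrable}
Suppose that an $\m$-module killed by $J$ contains a vector $v \neq 0$ with $\m^+ v = 0$ and $H_{\alpha} v = kv$, where $k \in \Z_{\geq 0}$. Then $\alpha$ is integrable for $U$.
\end{lemma}

\begin{proof}
Let $\pi$ be the Harish-Chandra homomorphism from the centraliser of $H_{\alpha}$ in $\env(\m)$ onto $\env(\m^0)$, so that $a - \pi(a) \in \env(\m) \m^+$. Let $J^0$ be the part of $J$ commuting with $H_{\alpha}$. The ideal $\pi(J^0)$ and the central element $H_{\alpha} - k$ both kill $v$, so they generate a proper ideal of $\env(\m^0)$. By Duflo's theorem, over $\overline{K}$ they kill some $\sL_{\m^0}(\mu)$. In particular $\mu(H_{\alpha}) = k$.

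The $k$-eigenspace of $H_{\alpha}$ in $\sL_{\m}(\mu)$ is $\sL_{\m^0}(\mu)$, and it generates. So the submodule $J \sL_{\m}(\mu) = J \sL_{\m^0}(\mu)$ has $k$-eigenspace $\pi(J^0) \sL_{\m^0}(\mu) = 0$. It is therefore zero. This also forces $\mu \in W_M \cdot \lambda$, so $\mu$ is defined over $K$.
\end{proof}

We define a right ideal and a left ideal of $\env(\g)$ by
\[
\cR = \nbar\, \env(\g) + J \env(\g), \qquad \cL = \env(\g) \n + \env(\g)(z - c).
\]
The first is stable under the adjoint action of $\bPbar(K)$, and the second under that of $\bP(K)$.

\begin{proposition} \label{boundary}
If $\alpha$ is not integrable for $U$, then $\cR^g + \cL = \env(\g)$ for every $g \in \bPbar(K) s_{\alpha} \bP(K)$.
\end{proposition}

\begin{proof}
Write $s$ for the adjoint action of a representative of $s_{\alpha}$. It is enough to show that $S = \env(\g)/(\cR + s\cL)$ is zero. Note that $S$ is a left $\m$-module killed by $J$.

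Let $Q = \env(\g)/s\cL$, and let $Q_0$ be the subspace killed by $s\n$ and by $sz - c$. It is stable under $s\p$ and contains the generator of $Q$. For every positive root $\beta \neq \alpha$ we have $x_{\beta} \in s\p$. So the Poincar\'e--Birkhoff--Witt theorem gives
\[
Q = \sum_{k \geq 0} \env(\pbar) x_{\alpha}^k Q_0 .
\]
Suppose that $S \neq 0$. Take the least $k$ for which some $x_{\alpha}^k q$, with $q \in Q_0$, has non-zero image $v$ in $S$. Then $zv = cv$ and $(sz)v = (c - k\alpha(z))v$. Since $sz = z - \alpha(z) H_{\alpha}$ and $\alpha(z) \neq 0$, it follows that $H_{\alpha} v = kv$.

Let $\delta$ be a root of $\m^+$. Then $(s_{\alpha}\delta)(z) = -\delta(H_{\alpha})\alpha(z) > 0$, so $x_{\delta} \in s\n$ and $x_{\delta} q = 0$. Hence
\[
x_{\delta} x_{\alpha}^k q = \sum_{i=1}^k \binom{k}{i} x_{\alpha}^{k-i} \big( (-\ad x_{\alpha})^i x_{\delta} \big) q .
\]
Each $(\ad x_{\alpha})^i x_{\delta}$ lies in $s\p$ and so preserves $Q_0$. By the choice of $k$ the right-hand side vanishes in $S$. Thus $\m^+ v = 0$, and Lemma~\ref{integrable} shows that $\alpha$ is integrable, a contradiction.
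\end{proof}

\section{From maps between polynomial functions to maps between induced representations} \label{smaps}

In this section $E^-$, $E$ and $E^+$ are bounded graded $(\pbar,M)$-modules, and $\psi : \Cpol(N,E) \to \Cpol(N,E^+)$ is a morphism of graded $(\g,M)$-modules. It commutes with right translation by $N$, since that action is the exponential of the action of $\n$.

\begin{proposition} \label{extends}
There is a unique continuous $G$-equivariant map $\psi^{\la} : \IndP(E) \to \IndP(E^+)$ such that $(\psi^{\la} f)_j = \psi(f_j)$ for all $f$ and $j$. It commutes with multiplication by locally constant functions on $\Pbar \backslash G$. For $q \in \Cpol(N,E)$ and $\Omega \subseteq N$ compact open, $\psi^{\la}(q \one_{\Omega}) = \psi(q) \one_{\Omega}$.
\end{proposition}

\begin{proof}
The Taylor map $\tau$ is equivariant if $b \in \Pbar$ acts on $\Hom_{\env(\pbar)}(\env(\g),E)$ by $(b\phi)(u) = b\,\phi(\Ad(b^{-1})u)$. For $y \in \Lie \Nbar$, the function $t \mapsto (\exp(ty)\phi)(u)$ is a polynomial whose $k$th derivative at $0$ is $(y^k \phi)(u)$. So $\exp(y)$ acts by $\sum y^k/k!$, a sum which is finite in each degree. Hence $\psi$, extended to Taylor series degree by degree, is $\Pbar$-equivariant.

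The map $f \mapsto \psi(\tau f)(1)$ from $\IndP(E)$ to $E^+$ is therefore $\Pbar$-equivariant. It is continuous because it involves only finitely many $f_j$. By Frobenius reciprocity
\[
\psi^{\la}(f)(g) = \psi(\tau(gf))(1)
\]
defines a continuous $G$-equivariant map, and this formula is forced. Equivariance for $\g$ gives $\tau \psi^{\la} = \psi \tau$. The remaining statements hold because $\psi^{\la}(f)(g)$ depends only on the germ of $f$ at $g$, and $\psi$ commutes with $N$.
\end{proof}

\begin{lemma} \label{kernel}
Let $N_0 \subseteq N$ be a compact open subgroup. Then $(\ker \psi^{\la})(N_0)$ is the closure of $\Csm(N_0,K) \otimes \ker \psi$.
\end{lemma}

\begin{proof}
The closure lies in the kernel by Proposition~\ref{extends}. Conversely, if $\psi^{\la} f = 0$ then every $f_j$ lies in $\ker \psi$. By Lemma~\ref{taylor}, $f \one_{\Omega}$ lies in the closure for all small neighbourhoods $\Omega$ of $e$. Both spaces are stable under $N_0$ and under multiplication by locally constant functions, so the lemma follows from the compactness of $N_0$.
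\end{proof}

\begin{theorem} \label{exact}
If $\Cpol(N,E^-) \xrightarrow{\varphi} \Cpol(N,E) \xrightarrow{\psi} \Cpol(N,E^+)$ is an exact sequence of graded $(\g,M)$-modules, then
\[
\IndP(E^-)(\Omega) \xrightarrow{\varphi^{\la}} \IndP(E)(\Omega) \xrightarrow{\psi^{\la}} \IndP(E^+)(\Omega)
\]
is exact for every open $\Omega \subseteq \Pbar \backslash G$.
\end{theorem}

\begin{proof}
The composite is zero by the uniqueness in Proposition~\ref{extends}. First let $\Omega = N_0$, and choose a compact open subgroup $M_0 \subseteq M$ normalising $N_0$. By Lemma~\ref{admissible}, $\IndP(E)(N_0) = \Ind_{M_0}^{M_0 N_0}(E)$ is an admissible representation of $M_0 N_0$, and likewise for $E^-$. So the image of $\varphi^{\la}$ is closed. It contains $\Csm(N_0,K) \otimes \ker \psi$, and hence equals the kernel by Lemma~\ref{kernel}.

In general, cut an element of the kernel into finitely many pieces, each supported in a compact open subset of $\Omega$ which lies in a translate of $N_0$. Each piece has a preimage, and we may cut this preimage off to the same subset.
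\end{proof}

\begin{corollary} \label{IU}
If $E = U$ and $\ker \psi = Y$, then
\[
I(U) = \ker \psi^{\la} = \{ f \in \IndP(U) : (gf)_j \in Y \text{ for all } g \in G \text{ and } j \geq 0 \}.
\]
\end{corollary}

\begin{proof}
The second equality follows from Proposition~\ref{extends}. The kernel is closed, $G$-stable and contains $\Csm_{\mathrm{c}}(N,K) \otimes U$, so it contains $I(U)$. Conversely $I(U)$ is stable under $\g$, so it contains $\Csm_{\mathrm{c}}(N,K) \otimes Y$. By Lemma~\ref{kernel} it contains $(\ker \psi^{\la})(N_0)$, whose translates span $\ker \psi^{\la}$.
\end{proof}

\section{BGG-type resolutions} \label{sBGG}

It remains to resolve $Y$. For general $U$ we use a truncated de Rham complex, in the manner of Spencer's resolution of a system of differential equations.

\begin{proposition} \label{spencer}
There are bounded graded $(\pbar,M)$-modules $E^i$ and an exact sequence of graded $(\g,M)$-modules
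\begin{equation} \label{polES}
0 \to Y \to \Cpol(N,U) \to \Cpol(N,E^1) \to \cdots \to \Cpol(N,E^{d+1}) \to 0 .
\end{equation}
\end{proposition}

\begin{proof}
Put $C = \Cpol(N,U)/Y$ and $D^i = \bigwedge^i (\g/\pbar)^* \otimes C$. As $\g/\pbar \cong \n$, the $D^i$ are the terms of the Chevalley--Eilenberg complex computing $H^{\bullet}(\n,C)$.

The centre of $\env(\g)$ acts on $\Hom_{\env(\pbar)}(\env(\g),U)$ through its projection to the centre of $\env(\m)$, so it acts on $C$ by a character. By the Casselman--Osborne theorem \cite{CO}, its action on $H^i(\n,C)$ is that of its image under the Harish-Chandra map to the centre of $\env(\m)$. The element $z$ is integral over this image, so it has finitely many eigenvalues on $H^i(\n,C)$. We can therefore choose $m$ such that the Chevalley--Eilenberg complex $D^{\bullet}_j$ is acyclic for all $j > m$.

The module $\Cpol(N, \bigwedge^i (\g/\pbar)^*)$ is the space of algebraic $i$-forms on the open cell $\bN \subseteq \bPbar \backslash \bG$, with $\g$ acting by Lie derivatives. These spaces form the de Rham resolution of $K$, which we tensor with $C$. The action of $\n$ on $C$ is locally nilpotent, so it exponentiates to $N$. The map $\omega \otimes v \mapsto (n \mapsto \omega(n) \otimes nv)$ is then an isomorphism of $(\g,M)$-modules
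\[
\Cpol(N, {\textstyle\bigwedge^i} (\g/\pbar)^*) \otimes C \cong \Cpol(N,D^i).
\]
So $\Cpol(N,D^{\bullet})$ is a resolution of $C$. Under this isomorphism $\partial_{\nu} \otimes 1$ becomes $\partial_{\nu} - \nu$, where $\nu$ acts on $C$. For a basis $(\nu_a)$ of $\n$, the differential on $K[\bN] \otimes D^{\bullet}$ is thus the sum of $\sum_a \nu_a^* \wedge \partial_{\nu_a}$ and, up to sign, the Chevalley--Eilenberg differential of $D^{\bullet}$. The first summand strictly raises the degree in $D^{\bullet}$ and the second preserves it.

It follows that $\Cpol(N,D^{\bullet}_{>m})$ is a subcomplex of graded $(\g,M)$-modules. In each total degree it has a finite filtration with quotients $F_k \otimes D^{\bullet}_j$, where $j > m$, so it is acyclic. The quotient by it is again a resolution of $C$, and we take $E^{i+1} = D^i/D^i_{>m}$.
\end{proof}

For the explicit resolution, assume that $\lambda$ is dominant regular. Let $\Phi_{\lambda} = \{ \beta \in \Phi : \lambda(H_{\beta}) \in \Z \}$. This is a root system with positive roots $\Phi_{\lambda} \cap \Phi^+$. Let $W_{\lambda}$ be its Weyl group, with its own length function $l_{\lambda}$, and put
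\[
W_{\lambda}^{(i)} = \{ w \in W_{\lambda} : l_{\lambda}(w) = i,\ w^{-1}(\Phi_{\lambda} \cap \Phi_M^+) \subseteq \Phi^+ \}.
\]
For $w$ in this set, $w \cdot \lambda$ lies in $\lambda + X(\bT)$ and is dominant regular for $\m$. The next lemma combines known results. For the Borel subalgebra see also \cite{GJ}.

\begin{lemma} \label{lepowsky}
There is an exact sequence of $\g$-modules $0 \to \sL(\lambda) \to C^0 \to C^1 \to \cdots$, where $C^i = \bigoplus_{w \in W_{\lambda}^{(i)}} \Cpol(N, \sL_{\m}(w \cdot \lambda))$.
\end{lemma}

\begin{proof}
The dual of $\Cpol(N,\sL_{\m}(\mu))$ in category $\mathcal{O}$ is $\env(\g) \otimes_{\env(\p)} \sL_{\m}(\mu)$. For integral $\lambda$ the statement is therefore the dual of Lepowsky's resolution \cite{Lepowsky}. Its differentials are signed sums of the maps induced by inclusions of Verma submodules of $\sM(\lambda)$, so the complex is defined over any field containing the coordinates of $\lambda$.

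In general, by \cite[Theorem~11]{Soergel}, the block of $\sL(\lambda)$ is equivalent to the principal block for the root system $\Phi_{\lambda}$, with $\sM(w \cdot \lambda)$ corresponding to $\sM(w \cdot 0)$. This transports the BGG resolution to every dominant regular weight. Applying that to $\m$ and $w \cdot \lambda$, we get
\[
\env(\g) \otimes_{\env(\p)} \sL_{\m}(w \cdot \lambda) = \sM(w \cdot \lambda) \Big/ \sum_{\beta} \sM(s_{\beta} w \cdot \lambda),
\]
where $\beta$ runs over the simple roots of $\Phi_{\lambda} \cap \Phi_M$. These are simple in $\Phi_{\lambda}$, as $z$ is dominant. So these modules correspond to the generalised Verma modules of the principal block, and Lepowsky's resolution is transported as well.
\end{proof}

For $\mu \in \lambda + X(\bT)$, let $F$ be the irreducible algebraic representation of $\bM$ over $K$ with extremal weight $\mu - \lambda$. The \textbf{translate} $T_{\lambda}^{\mu} U$ is the direct summand of $F \otimes U$ with generalised infinitesimal character $\mu$ (cf.\ \cite{JLS}). To move Lemma~\ref{lepowsky} from $\sL_{\m}(\lambda)$ to $U$ we use an idea which goes back to Bernstein and Gelfand \cite{BG}. It is also the reason why the structure of a generalised Verma module depends largely on an annihilator, as in \cite{MS}.

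\begin{proposition} \label{transfer}
If $\lambda$ is dominant regular and $\Ann \sL_{\m}(\lambda) \subseteq J$, then in \eqref{polES} we can take $E^i = \bigoplus_{w \in W_{\lambda}^{(i)}} T_{\lambda}^{w \cdot \lambda} U$, with $\nbar$ acting trivially.
\end{proposition}

\begin{proof}
Put $S = \sL_{\m}(\lambda)$ and $A = \env(\m)/\Ann S$. Below, $F$ and $\widetilde{F}$ denote finite-dimensional algebraic representations of $\bM$ over $K$. Let $\cS$ be the semisimple category of finite direct sums of modules $\sL_{\m}(\mu)$, with $\mu \in \lambda + X(\bT)$ dominant regular for $\m$.

We claim that $\cS$ consists of the direct summands of the modules $F \otimes S$. On the one hand $\sL_{\m}(\mu) = T_{\lambda}^{\mu} S$, by the translation principle \cite[Chapter~7]{Humphreys}. On the other hand, put $\Theta_{\mu} = \sum_w \sgn(w) \ch \sM_{\m}(w \cdot \mu)$ for $\mu \in \lambda + X(\bT)$, summing over the Weyl group of $\Phi_{\lambda} \cap \Phi_M$. By the BGG resolution for $\m$, $\Theta_{\mu}$ is either zero or, up to sign, the character of a simple object of $\cS$. Since $\ch(F \otimes S) = \sum_{\nu} \Theta_{\lambda + \nu}$, where $\nu$ runs over the weights of $F$ with multiplicity, all composition factors of $F \otimes S$ lie in $\cS$. Non-isomorphic ones lie in different blocks, and simple modules have no self-extensions in category $\mathcal{O}$. This proves the claim.

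As $\lambda$ is dominant, every $\ad(\m)$-finite endomorphism of $S$ comes from $A$ \cite[6.9]{Jantzen}. Hence
\[
\Hom_{\m}(F \otimes S, \widetilde{F} \otimes S) = (\Hom_K(F,\widetilde{F}) \otimes A)^{\m}.
\]
An element of the right-hand side also defines a continuous $M$-map $F \otimes U \to \widetilde{F} \otimes U$. Passing to images of idempotents, we get a $K$-linear functor $\cT$ from $\cS$ to admissible representations of $M$, with $\cT(F \otimes S) = F \otimes U$. It is exact because $\cS$ is semisimple. By construction it commutes with $F \otimes -$, naturally in $F$, and it sends the action map $\m \otimes X \to X$ to the action map of $\cT X$. The projections onto infinitesimal characters in $F \otimes S$ and $F \otimes U$ are given by the same idempotents, so $\cT \sL_{\m}(\mu) = T_{\lambda}^{\mu} U$.

By \eqref{action}, the action of $\g$ on $\Cpol(N,X)$ is built from maps of algebraic representations of $\bM$ and the action map of $X$. So $\cT$, applied in each degree, takes $\Cpol(N,X)$ to $\Cpol(N,\cT X)$, and takes $\g$-maps between such modules to morphisms of graded $(\g,M)$-modules. It takes $\sL(\lambda)$ to $Y$, since both are the image of $\sigma$. Now apply $\cT$ to Lemma~\ref{lepowsky}.
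\end{proof}

We drop the assumption that $\lambda$ is dominant regular.

\begin{theorem} \label{resolution}
There is an exact sequence of $G$-representations
\[
0 \to I(U) \to \IndP(U) \xrightarrow{d_0} \IndP(E^1) \to \cdots \to \IndP(E^{d+1}) \to 0,
\]
where the $E^i$ are locally analytic representations of $\Pbar$ which are admissible over $M$. It stays exact when we pass to functions supported in any given open subset of $\Pbar \backslash G$. If $\lambda$ is dominant regular and $U$ is killed by $\Ann \sL_{\m}(\lambda)$, then we can take $E^i = \bigoplus_{w \in W_{\lambda}^{(i)}} T_{\lambda}^{w \cdot \lambda} U$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{exact} and Corollary~\ref{IU} to Propositions~\ref{spencer} and~\ref{transfer}.
\end{proof}

\begin{remark}
Let $\Pbar$ be a Borel subgroup and $U$ a dominant algebraic character. Then $I(U) = \sL(\lambda) \otimes \smInd_{\Pbar}^G(\one)$. If $G_1$ has an Iwahori factorisation, taking supports in $N \cap G_1$ gives the main theorem of \cite{Jones}, including its equivariance for a submonoid of $G$.
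\end{remark}

\begin{remark}
If $\Phi_{\lambda} \cap \Phi_M$ is empty then $\sL_{\m}(\lambda)$ is a Verma module, so its annihilator kills every $U$ with infinitesimal character $\lambda$. For example, let $\bM = GL_2 \times GL_2 \subseteq GL_4$ and $\lambda + \rho = (a+k, b+l, a, b)$, with $k, l \in \Z_{>0}$ and $a - b \notin \Z$. Then every such $U$ gives a resolution indexed by $W_{\lambda} \cong (\Z/2\Z)^2$.
\end{remark}

\section{Modules over completed enveloping algebras} \label{scompleted}

For $n \geq 0$ let $\|\cdot\|_n$ be the norm on $\env(\g)$ with unit ball $\env(p^n \Lambda)$, and let $R_n$ be the completion. It is a noetherian Banach algebra, on which $G_0$ acts by isometries. There are natural maps $R_{n'} \to R_n$ for $n' \geq n$. Finitely generated modules over a noetherian Banach algebra have a canonical Banach topology, for which all submodules are closed and all module maps to Banach modules are continuous \cite[\S2]{ST}. From now on modules over these algebras are right modules.

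We use the following results of Frommer and Kohlhaase \cite[Proposition~1.2.8, Theorem~1.4.2]{Kohlhaase}; see also \cite{OS1}. There are arbitrarily small compact open subgroups $H \subseteq G$, with Fr\'echet--Stein presentations $D(H) = \varprojlim_{r \to 1} D_r(H)$, such that:
\begin{itemize}
\item[(a)] the closure $\env_r$ of $\env(\g)$ in $D_r(H)$ is noetherian, and $D_r(H)$ is a finitely generated $\env_r$-module;
\item[(b)] the topology which $D(H)$ induces on $\env(\g)$ is the one defined by the norms $\|\cdot\|_n$.
\end{itemize}
By (b), for each $r$ there is a natural map $R_n \to \env_r$ for large $n$. For each $n$ there is also a natural map $\env_r \to R_n$ for $r$ close to $1$.

\begin{definition}
Let $g \in G_0$. A non-zero vector $v$ in an $R_n$-module is \textbf{$g$-singular}, of weight $b \in K$, if $v \nbar^g = 0$ and $v z^g = bv$.
\end{definition}

Weight decompositions such as the following go back to \cite{Feaux}.

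\begin{lemma} \label{graded}
Let $v$ be $g$-singular of weight $b$, and give $v R_n$ the quotient norm.
\begin{enumerate}
\item Every $w \in v R_n$ is uniquely a convergent sum $\sum_{j \geq 0} w_j$ with $w_j z^g = (b-j) w_j$. We have $\|w_j\| \leq \|w\|$ and $w_j \in w R_n$, and $w_0$ lies in the closure of $v\, \env(\m^g)$.
\item Every non-zero subquotient of $v R_n$ contains a $g$-singular vector.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $g = e$. Since $\Lambda$ is graded, each $a \in R_n$ is a convergent sum $\sum_{j \in \Z} a_j$ with $[z,a_j] = j a_j$ and $\|a_j\|_n \leq \|a\|_n$. For $w = va$ put $w_j = v a_j$. The elements of $\env(\g)$ of negative weight lie in $\nbar\, \env(\g)$, and those of weight zero lie in $\env(\m) + \nbar\, \env(\g)$. So $w_j = 0$ for $j < 0$, and $w_0$ is as stated.

Fix $j$. By Mahler's theorem there are polynomials $q_k \in \Q_p[t]$ which are within $|p|^k$ of the indicator function of $j + p^k \Z_p$ everywhere on $\Z_p$. For any expansion of $w$ as in part 1,
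\[
w\, q_k(b - z) = \sum_i q_k(i) w_i \longrightarrow w_j \qquad (k \to \infty).
\]
This gives uniqueness, and hence the bound on $\|w_j\|$. It also gives $w_j \in w R_n$, as $w R_n$ is closed.

Let $B' \subsetneq B$ be submodules of $v R_n$. By part 1 there is a homogeneous element of $B \setminus B'$. One of least degree has singular image in $B/B'$.
\end{proof}

From now on write $V = \IndP(U)$. For $g \in G_0$ and $\xi \in U'$ define $\ev_{g,\xi} \in V'$ by $f \mapsto \xi(f(g))$. Since $(u^g f)(g) = u (f(g))$ for $u \in \env(\pbar)$, we have
\begin{equation} \label{evkilled}
\ev_{g,\xi}\, \cR^g = 0 .
\end{equation}
If $\Omega \subseteq \Pbar \backslash G$ is compact open, then $V(\Omega)'$ is a direct summand of $V'$. By reflexivity and the Hahn--Banach theorem, the $\ev_{g,\xi}$ with $\Pbar g \in \Omega$ span a dense subspace of it.

\begin{lemma} \label{simplequotient}
Let $V_1 \subseteq V$ be a non-zero closed subrepresentation. For some $n$ there is a simple $R_n$-module $X$ and a non-zero continuous $\env(\g)$-linear map $\ell : V' \to X$ which factors through $V_1'$.
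\end{lemma}

\begin{proof}
Take $H$ as above and put $\cM = V_1'$, a non-zero coadmissible module. Choose $r$ with $\cM_r \neq 0$. Then choose $n$ and $r' \geq r$ such that we have maps $\env_{r'} \to R_n \to \env_r$. By (a), the $R_n$-module $\cM_{r'} \otimes_{\env_{r'}} R_n$ is finitely generated. It is non-zero, because the map $\cM_{r'} \to \cM_r$ has dense image and factors through it. Let $X$ be a simple quotient. The map $\cM_{r'} \to X$ is non-zero and $\env_{r'}$-linear, hence continuous. We compose it with $V' \to \cM_{r'}$, which has dense image.
\end{proof}

We fix such $n$, $X$ and $\ell$.

\begin{lemma} \label{findsingular}
Let $\Omega \subseteq \Pbar \backslash G$ be compact open and let $n' \geq n$. Then $\ell(V(\Omega)')$ lies in an $R_{n'}$-submodule $Z \subseteq X$ with the following property. For every non-zero $R_{n'}$-submodule $B \subseteq Z$ there are $g \in G_0$ with $\Pbar g \in \Omega$, and a non-zero $w \in B$, such that $w \cR^g = 0$.
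\end{lemma}

\begin{proof}
Take $H$ as above, small enough to stabilise $\Omega$, so that $\cM = V(\Omega)'$ is coadmissible. For $r$ close to $1$ we have a map $\env_r \to R_{n'}$, and $\ell$ induces a continuous map $\cM_r \to X$. The latter is $\env_r$-linear by continuity. By (a), $\cM_r$ is a noetherian $\env_r$-module. The $\ev_{g,\xi}$ with $\Pbar g \in \Omega$ generate a dense submodule, so finitely many of them generate $\cM_r$. Let $v_1, \dots, v_t$ be the non-zero elements among their images in $X$, with $v_a = \ell(\ev_{g_a,\xi_a})$. Put $Z_k = \sum_{a \leq k} v_a R_{n'}$ and $Z = Z_t$. Then $\ell(\cM) \subseteq Z$. By \eqref{evkilled}, $v_a$ is $g_a$-singular of weight $c$.

Given $B$, let $k$ be least such that $B \cap Z_k \neq 0$, and put $g = g_k$. Then $B \cap Z_k$ embeds in $Z_k/Z_{k-1}$, which is a quotient of $v_k R_{n'}$. By Lemma~\ref{graded} it contains a $g$-singular vector $w$, say of weight $b$.

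Now we use the simplicity of $X$ over $R_n$, which gives $X = v_k R_n = w R_n$. By Lemma~\ref{graded}, both $c - b$ and $b - c$ are non-negative integers. So $b = c$, and $w$ lies in the closure of $v_k \env(\m^g)$ in $X$. This closure is killed by $J^g$, since $J$ is a two-sided ideal and $v_k J^g = 0$. Hence $w \cR^g = 0$.
\end{proof}

\section{Irreducibility} \label{sirred}

We first show that any point other than the origin of $\Pbar \backslash G$ can be moved to a point where Proposition~\ref{boundary} applies.

\begin{lemma} \label{move}
Suppose that $\Pbar$ is maximal for $U$, and let $\Sigma$ be a compact subset of $G$ disjoint from $\Pbar$. There is a bounded set $\mathcal{B} \subseteq \nbar$ such that for each $g \in \Sigma$ some $y \in \mathcal{B}$ satisfies $\cR^{g \exp(y)} + \cL = \env(\g)$.
\end{lemma}

\begin{proof}
Let $\bPbar_1 \supseteq \bPbar$ be the parabolic subgroup over $K$ obtained by adding the integrable roots to $\Delta_M$. The subgroup $G \cap \bPbar_1(K)$ contains $\Pbar$, so it is $\bQbar(L)$ for a parabolic subgroup $\bQbar \supseteq \bPbar$ defined over $L$ \cite[\S21]{Borel}. As $\bQbar(L)$ is Zariski dense in $\bQbar$, we have $\bQbar \subseteq \bPbar_1$. Maximality now gives $\bQbar = \bPbar$.

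So if $g \in \Sigma$ then $g \notin \bPbar_1(K)$. That is, $g \in \bBbar(K) w \bBbar(K)$, where a reduced word for $w$ involves $s_{\alpha}$ for some $\alpha \in \Delta \setminus \Delta_M$ which is not integrable. In this word keep the first occurrence of $s_{\alpha}$, and replace every other letter $s_{\beta}$ by $\exp(x_{\beta}) \in \bBbar(K) s_{\beta} \bBbar(K)$. The resulting product lies in $\bBbar(K) w \bBbar(K)$, because the word is reduced. It also lies in $s_{\alpha} \bB(K)$, because $s_{\alpha} \beta > 0$ for simple $\beta \neq \alpha$.

It follows that $g \in b\, s_{\alpha} \bP(K) \exp(-\mathcal{B})$ for some $b \in \bPbar(K)$ and some ball $\mathcal{B} \subseteq \nbar$. This set is open in $\bG(K)$, and by Proposition~\ref{boundary} the conclusion holds for all of its elements. Finitely many such sets cover $\Sigma$.
\end{proof}

\begin{proposition} \label{separation}
Suppose that $\Pbar$ is maximal for $U$. If $\Pbar \backslash G$ is the disjoint union of open sets $\Omega_1$ and $\Omega_2$, then $\ell(V(\Omega_1)') \cap \ell(V(\Omega_2)') = 0$.
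\end{proposition}

\begin{proof}
The set $\Sigma = \{ g_2 g_1^{-1} : g_i \in G_0,\ \Pbar g_i \in \Omega_i \}$ is compact and disjoint from $\Pbar$. Let $\mathcal{B}$ be given by Lemma~\ref{move}. Let $h$ be the largest eigenvalue of $\ad z$ on $\g$. Choose $n' > n$ so large that
\[
\eps = |p|^{(n'-n)/h} \quad \text{satisfies} \quad \eps \|y\|_n \leq |p|^2 \text{ for all } y \in \mathcal{B}.
\]

Suppose the intersection is non-zero. Lemma~\ref{findsingular} gives $R_{n'}$-submodules $Z^{(1)}$ and $Z^{(2)}$ for $\Omega_1$ and $\Omega_2$, and $Z^{(1)} \cap Z^{(2)} \neq 0$. Apply the lemma first to $Z^{(1)} \cap Z^{(2)} \subseteq Z^{(1)}$, to get a vector $v$, and then to $v R_{n'} \subseteq Z^{(2)}$, to get a vector $w$. These vectors are non-zero and satisfy
\[
v \cR^{g_1} = 0, \qquad w \cR^{g_2} = 0, \qquad w \in v R_{n'},
\]
with $g_i \in G_0$ and $\Pbar g_i \in \Omega_i$. Twisting $X$ by $\Ad(g_1^{-1})$, we may replace $(g_1,g_2)$ by $(e,g)$, where $g = g_2 g_1^{-1} \in \Sigma$. Then $v$ is $e$-singular of weight $c$. Give $X = v R_n$ the norm and the grading of Lemma~\ref{graded}, and put
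\[
X(\eps) = \{ x \in X : \sup_j \eps^{-j} \|x_j\| < \infty \}.
\]
This is a Banach space for the norm given by the supremum. It is stable under $\g$, and $\xi \in \g_i$ acts on it with norm at most $\eps^{-i} \|\xi\|_n$.

We claim that $w \in X(\eps)$. Write $w = va$ with $a \in R_{n'}$, so that $w_j = v a_j$. A monomial of weight $j$ in a homogeneous basis of $\Lambda$ has length at least $j/h$. Hence $\|a_j\|_n \leq \eps^j \|a\|_{n'}$, which proves the claim.

Choose $y \in \mathcal{B}$ with $\cR^{g \exp(y)} + \cL = \env(\g)$. Since $y \in \bigoplus_{i<0} \g_i$, it acts on $X(\eps)$ with norm at most $\eps \|y\|_n \leq |p|^2$. So $\sum y^k/k!$ converges to an invertible operator $e^y$ on $X(\eps)$. For $u \in \env(\g)$ we have $e^{-y} u e^y = \Ad(\exp(-y)) u$ as operators. The vector $w' = w e^y$ is therefore non-zero and killed by $\cR^{g \exp(y)}$. It follows that
\[
w' \env(\g) = w' \cL \subseteq X \n + X(z-c).
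\]
The right-hand side is killed by the continuous projection $x \mapsto x_0$. The left-hand side is dense in $w' R_n = X$. So the projection is zero, which is absurd because it fixes $v$.
\end{proof}

The first assertion of the next theorem extends results on socles due to Breuil \cite{Breuil} and to Abe and Herzig \cite{AH}.

\begin{theorem} \label{socle}
Let $V_1$ be a non-zero closed subrepresentation of $\IndP(U)$. Then $V_1 \cap I(U) \neq 0$. If $\Pbar$ is maximal for $U$, then $V_1$ contains $I(U_1)$ for some non-zero closed subrepresentation $U_1$ of $U$. If moreover $U$ is irreducible, then $I(U)$ is irreducible.
\end{theorem}

\begin{proof}
Take $\ell : V' \to X$ as in Lemma~\ref{simplequotient}. By density some $v = \ell(\ev_{g,\xi})$ is non-zero, and we grade $X = v R_n$ as in Lemma~\ref{graded}. By the Hahn--Banach theorem there is a continuous linear form $\eta$ on $X$ with $\eta(v) \neq 0$ and $\eta(x) = \eta(x_0)$ for all $x$. By reflexivity, $\eta \circ \ell$ is evaluation at some $f \in V_1$. We have $f(g) \neq 0$, and $\n^g f = 0$ because $\eta$ kills $X \n^g$.

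The function $gf \in V_1$ is killed by $\n$, so it is locally constant on $N$. Its value $u$ at $e$ is non-zero. With $d_0$ as in Theorem~\ref{resolution}, $d_0(gf)$ vanishes on the dense set $N$, and so everywhere. Hence $gf \in I(U)$.

Now let $\Pbar$ be maximal. We claim that $f \one_{\Omega_1} \in V_1$ for every compact open $\Omega_1$. Let $\Omega_2$ be the complement of $\Omega_1$. Suppose that $\delta \in V'$ vanishes on $V_1$, and write $\delta = \delta_1 + \delta_2$ with $\delta_i \in V(\Omega_i)'$. Then $\ell(\delta_1) = -\ell(\delta_2)$, so $\ell(\delta_1) = 0$ by Proposition~\ref{separation}. Therefore
\[
\delta(f \one_{\Omega_1}) = \delta_1(f) = \eta(\ell(\delta_1)) = 0 .
\]
As $V_1$ is closed, the claim follows.

Translating by $g$, we find that $u \one_{\Omega} \in V_1$ for all small compact open subgroups $\Omega \subseteq N$. The $N$-translates of these functions span $\Csm_{\mathrm{c}}(N,K) \otimes u$. So
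\[
U_1 = \{ u' \in U : \Csm_{\mathrm{c}}(N,K) \otimes u' \subseteq V_1 \}
\]
is non-zero. It is closed and $M$-stable, and $I(U_1) \subseteq V_1$. If $U$ is irreducible then $U_1 = U$, and so $I(U)$ lies in every $V_1$.
\end{proof}

\begin{theorem} \label{criterion}
Let $U$ be irreducible. There is a weight $\mu$ with $\Ann U = \Ann \sL_{\m}(\mu)$. For any such $\mu$, the representation $\IndP(U)$ is irreducible if and only if the $\g$-module $\env(\g) \otimes_{\env(\p)} \sL_{\m}(\mu)$ is simple. In particular it is irreducible if $(\lambda + \rho)(H_{\beta}) \notin \Z_{>0}$ for all roots $\beta$ of $\n$.
\end{theorem}

\begin{proof}
The weight $\mu$ exists by Lemma~\ref{primitive}. By part 1 of Lemma~\ref{shapovalov}, the module $\env(\g) \otimes_{\env(\p)} \sL_{\m}(\mu)$ is simple if and only if every $\sigma_j$ is invertible modulo $J$, if and only if $Y = \Cpol(N,U)$. By Corollary~\ref{IU} and Proposition~\ref{spencer}, this is equivalent to $I(U) = \IndP(U)$.

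If these conditions fail, $I(U)$ is a proper non-zero closed subrepresentation. If they hold, then $\Pbar$ is maximal for $U$ by part 2 of Lemma~\ref{shapovalov}, and Theorem~\ref{socle} applies. The last statement follows from part 3 of that lemma.
\end{proof}

\section{Applications to the functors of Orlik and Strauch} \label{sOS}

Let $E$ be a finite-dimensional representation of $M$ which is isomorphic to $\sL_{\m}(\lambda)$ as an $\m$-module. Let $\mathsf{S}$ be the simple quotient of $\env(\g) \otimes_{\env(\pbar)} E'$, and let $\mathfrak{d}$ be the kernel of the quotient map. These $\mathsf{S}$ are the objects of the category $\mathcal{O}^{\Pbar}$ of \cite{OS3} which are simple over $\g$. Let $\pi$ be an admissible smooth representation of $M$.

The module $\env(\g) \otimes_{\env(\pbar)} E'$ is the graded dual of $\Cpol(N,E)$. By definition, $\mathcal{F}_{\Pbar}^G(\mathsf{S},\pi)$ consists of those $f \in \IndP(E \otimes \pi)$ for which the Taylor series of every translate of $f$ is orthogonal to $\mathfrak{d}$ \cite[\S3]{OS3}.

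\begin{corollary} \label{OScor}
Suppose that $\pi$ is irreducible, and that there is no parabolic subgroup $\bQbar \supsetneq \bPbar$ over $L$ whose Lie algebra acts locally finitely on $\mathsf{S}$. Then $\mathcal{F}_{\Pbar}^G(\mathsf{S},\pi)$ is irreducible. This holds for every $\bG$ and every $p$.
\end{corollary}

\begin{proof}
Put $U = E \otimes \pi$. Its $\m$-stable subspaces have the form $E \otimes \pi_1$, so it is irreducible. The orthogonal complement of $\mathfrak{d}$ in $\Cpol(N,E)$ is the simple submodule $\sL(\lambda)$, and $Y = \sL(\lambda) \otimes \pi$. So $\mathcal{F}_{\Pbar}^G(\mathsf{S},\pi) = I(U)$ by Corollary~\ref{IU}.

The only simple module killed by $J$ is $E$, so $\alpha$ is integrable if and only if $\lambda(H_{\alpha}) \in \Z_{\geq 0}$. The Lie algebra of $\bQbar$ acts locally finitely on $\mathsf{S}$ if and only if $\lambda(H_{\alpha}) \in \Z_{\geq 0}$ for all simple roots $\alpha$ of its Levi factor \cite[\S\S9.3--9.4]{Humphreys}. Thus $\Pbar$ is maximal for $U$, and Theorem~\ref{socle} applies.
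\end{proof}

This is \cite[Theorem~1.1]{OS3} without its assumption on $p$. In \cite{OS2}, the Jordan--H\"older series of a principal series with locally algebraic inducing data is deduced from this irreducibility statement, the exactness of $\mathcal{F}_{\Pbar}^G$, and its compatibility with smooth induction. For split $\bG$ that description is therefore valid for all $p$. In particular it applies to every term of Jones's resolution for $G$.

\section{Applications to Banach representations} \label{sBanach}

In this section $L = \Q_p$, which is no loss by restriction of scalars, and $K/\Q_p$ is finite. The locally analytic vectors $\Pi^{\la}$ of an admissible Banach representation $\Pi$ are dense and form an admissible locally analytic representation \cite[Theorem~7.1]{ST}. For finite-dimensional $\Pi$, and under the restrictions on $p$ recalled in \S\ref{sintro}, the following is proved in \cite{AH}.

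\begin{corollary}
Let $\Pi$ be an irreducible admissible Banach representation of $M$ such that $U = \Pi^{\la}$ has infinitesimal character $\lambda$. If $\Pbar$ is maximal for $U$, then the continuous induction of $\Pi$ from $\Pbar$ to $G$ is irreducible. This is the case if $(\lambda + \rho)(H_{\beta}) \notin \Z_{>0}$ for all roots $\beta$ of $\n$.
\end{corollary}

\begin{proof}
For some $k$ there is a closed equivariant embedding of $\Pi$ in the continuous functions $\Pbar \cap G_0 \to K^k$. So the continuous induction embeds in the continuous functions $G_0 \to K^k$, and is admissible. Let $\Pi_1$ be a non-zero closed subrepresentation. Evaluation at $e$ is a continuous $\Pbar$-map $\Pi_1^{\la} \to U$. By Frobenius reciprocity we get a continuous inclusion $\Pi_1^{\la} \subseteq \IndP(U)$. Its image is non-zero, and closed by admissibility.

By Theorem~\ref{socle}, $\Pi_1$ contains $\Csm_{\mathrm{c}}(N,K) \otimes U_1$ for a non-zero $M$-stable subspace $U_1 \subseteq U$. This subspace is dense in $\Pi$, so $\Pi_1$ contains every continuous, compactly supported function $N \to \Pi$. The translates of these functions span the continuous induction. The last statement follows from Lemma~\ref{shapovalov}.
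\end{proof}

\end{document}
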